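# Fully Dynamic Path Existence in the Plane in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of obstacles in the plane changes by insertions and deletions. A query asks whether two given points can be joined by a path that avoids the obstacles.

For non-crossing segments, we support updates and queries in $O(\log^2 n)$ time. This gives the first polylogarithmic solution to fully dynamic point location in disconnected planar subdivisions, a problem raised by Cheng and Janardan in 1992. The best previous update time was $\tilde O(\sqrt n)$. For arbitrarily overlapping unit disks, we support updates and queries in $O(\log^4 n)$ amortized time.

## 1. Introduction

### Previous results

**Segments.** If the obstacles are segments that meet only at common endpoints, the components of the free space are the faces of a planar subdivision. When the subdivision is connected, the face containing a point can be found by vertical ray shooting. Nekrich [15] solved that case with linear space and $O(\log n)$ query and update time.

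When the subdivision is disconnected, the edge above the query point may belong to an *island*, that is, an inner boundary component of its face. A single update can move $\Theta(n)$ islands to a different face. Cheng and Janardan [10] asked for a dynamic structure that identifies faces in this setting. Chan and Nekrich [8] and Snoeyink [18] repeated the question. The structures for "general subdivisions" in [2, 5] return only the edge above the query point; see the discussion in [17].

Oh and Ahn [17] gave the first sublinear solution, which to my knowledge is still the best. Polylogarithmic bounds were known for deletions only [17] and for insertions only [16].

| | Updates | Query | Amortized update | Space |
|---|---|---|---|---|
| Oh [16] | insertions only | $O(\log^2 n)$ | $O(\log n\log\log n)$ | $O(n\log n)$ |
| Oh–Ahn [17] | both | $O(\log n(\log\log n)^2)$ | $O(\sqrt n\log n(\log\log n)^{3/2})$ | $O(n)$ |
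| **Theorem 1(a)** | both | $O(\log^2 n)$ | $O(\log^2 n)$ | $O(n\log n)$ |
| **Theorem 1(b)** | both | $O(\log n)$ | $O(n^\varepsilon)$ | $O(n)$ |

**Overlapping obstacles.** Cabello and Kerber [7] handle convex obstacles under insertions, for one fixed pair of points. An insertion takes time at least proportional to the number of obstacles it meets. Agarwal et al. [1] maintain a union of unit disks under insertions, paying for each structural change. There can be $\Theta(n)$ such changes per insertion.

Polylogarithmic fully dynamic bounds are known for connectivity *within* a union of unit disks [4]. I know of no sublinear fully dynamic bound for its complement.

### New results

Query points are assumed to lie outside the obstacles.

**Theorem 1.** Let $S$ be a set of $n$ segments that meet only at common endpoints, subject to insertions and deletions that preserve this property. One can maintain $S$ so that a query returns a name for the face containing a given point. The name depends only on the face, and distinct faces have distinct names. Either of the following sets of bounds can be achieved.

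- **(a)** Worst-case query time $O(\log^2 n)$, amortized update time $O(\log^2 n)$, and space $O(n\log n)$, deterministically.
- **(b)** For any fixed $\varepsilon>0$, query time $O(\log n)$, amortized update time $O(n^\varepsilon)$, and space $O(n)$. This version uses the ray-shooting structure of [15] and inherits its model of computation.

Part (b) improves both time bounds of [17] within the same space.

**Theorem 2.** A set of $n$ closed unit disks can be maintained under insertions and deletions so that one can decide whether two query points lie in the same component of the complement of their union. The structure is deterministic, uses $O(n\log n)$ space, and takes $O(\log^4 n)$ amortized time per operation on a real RAM with square roots and floors.

Equivalently, Theorem 2 decides whether a disk-shaped robot can move between two positions among changing point obstacles.

### The idea

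Like Oh's incremental structure [16], we *never record which islands lie in which face*, and we follow it in naming a face by its outer boundary. In [16], that boundary is reached along a vertical ray that passes through the islands. Oh implements this with trapezoids that are never removed, so the method relies on the absence of deletions.

We instead pass through islands along the vertical lines of a slab tree. Each slab considers only the segments with an endpoint inside it, and links those that face each other along its lines. These links form a plane graph that changes little in each update.

A slab ignores the segments that cross it completely, so a path found inside it may be blocked. Lemma 4 shows that the endpoint of such a path can be corrected with two comparisons, without examining the path.

## 2. Conventions and tools

After a symbolic shear, distinct points have distinct $x$-coordinates. We enclose everything in a symbolically large box, whose bottom and top edges are the *floor* and the *ceiling*. In proofs, symbolic quantities may be replaced by sufficiently small or large reals. A *vertex* is an endpoint of a segment of $S$.

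Each segment has two *sides*: its top side and its underside. For the floor and ceiling we keep only the side facing into the box. Order all sides by the $x$-coordinate of the left endpoint, then by slope, with undersides first in case of a tie.

Each side of a segment of $S$ borders exactly one face. The **name** of a bounded face is the first side that borders it. This side is incident to the leftmost vertex of the face, so it lies on the face's outer boundary walk. The unbounded face has name $\infty$.

We use the following result of Eppstein, Italiano, Tamassia, Tarjan, Westbrook and Yung [12].

**Dynamic plane graphs.** Let a multigraph be given with a cyclic order of the edges at each vertex, such that each component is a planar embedding. No information about the nesting of components is required. Isolated vertices, and edges at specified positions in these orders, may be inserted and deleted as long as the embedding remains planar. A spanning forest can then be maintained in linear space and $O(\log n)$ amortized time per update, with $O(1)$ forest changes per update.

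We mirror the forest in Euler-tour trees [13]. Given a vertex, we can then find in $O(\log n)$ worst-case time a marked vertex of its component, if there is one, and the first vertex of its component in a fixed order.

Using general dynamic connectivity [14] instead would avoid embeddings, at the cost of one more logarithmic factor in update time and space.

## 3. One slab

A *slab* $\sigma_u$ is a closed rectangle extending from the floor to the ceiling. Its left and right edges are its *walls*. It comes with vertical *lines* $\ell_0,\dots,\ell_k$, ordered from left to right, where $\ell_0$ and $\ell_k$ are the walls. No line contains a vertex. We will have $k=O(f)$ for a parameter $f\ge 8$. The closed rectangle between consecutive lines is a *strip*.

Let $S_u$ consist of the floor, the ceiling, and the segments of $S$ that have an endpoint in $\sigma_u$. We use three terms:

- A *region* is a component of $\sigma_u\setminus\bigcup S_u$. Each side of a segment of $S_u$ borders exactly one region.
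- A *gap* is a component of $\ell_i\setminus\bigcup S_u$ for some $i$. It is bounded below by a top side and above by an underside.
- An *exit* is the underside of a segment of $S_u$ that meets a wall.

The **link graph** $H_u$ has one node for each side of a segment of $S_u$. It has two kinds of edges.

- **Corner links.** At each vertex in $\sigma_u$, each angle between cyclically consecutive segments links the two sides facing that angle. At a vertex of degree one, this links the two sides of the same segment.
- **Gap links.** Each gap on $\ell_i$ links its two bounding sides. We omit the link if the same two sides also bound a gap on $\ell_{i-1}$.

Every omitted link is parallel to a retained one, so the omissions do not affect connectivity.

**Lemma 1.** All sides in one component of $H_u$ border the same region. Conversely, if two sides border the same region and each meets one of the lines, they are connected in $H_u$.

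*Proof.* Each link joins two sides that border the same region. This proves the first statement.

For the converse, fix a strip $\tau$. Consider the plane graph formed by $\partial\tau$ and the segments of $S_u$ clipped to $\tau$. Let $G_0$ be its component containing $\partial\tau$.

Since $G_0$ is connected, each of its faces inside $\tau$ is bounded by a single closed walk. This walk consists of gaps and pieces of sides. Each gap is preceded and followed by its two bounding sides. Two consecutive sides meet at a vertex inside $\tau$ and share a corner link. Hence all sides on the walk are connected in $H_u$.

If two gaps are joined by a path through the interior of $\tau$ that avoids $S_u$, they lie on the same such walk. Their bounding sides are therefore connected in $H_u$.

Now take two sides as in the statement. Each bounds a gap in their common region. Join these gaps by a polygonal path in the region that is transversal to the lines. Cut the path wherever it meets a line, and apply the preceding paragraph to each piece. ∎

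**Lemma 2.** Let $s$ be a side that meets a line and borders a region $R$. Let $C$ be the component of $s$ in $H_u$. Then $R$ meets a wall if and only if $C$ contains an exit. If $C$ contains no exit, then $R$ is a bounded face of $S$, and its name is the first side in $C$.

*Proof.* An exit in $C$ borders $R$, so the wall gap below it lies in $R$. Conversely, if $R$ contains a wall gap, the side above that gap is an exit. It belongs to $C$ by Lemma 1.

Suppose $R$ meets no wall. Consider a segment of $S\setminus S_u$ that meets $\sigma_u$. It runs from wall to wall, and inside $\sigma_u$ it touches no other segment. Its part in $\sigma_u$ thus lies in a single region that meets the walls, so it misses $R$. The regions along the floor and ceiling also meet the walls.

Consequently $R$ is open, connected, bounded and disjoint from $\bigcup S$, and its boundary lies in $\bigcup S$. It is therefore a bounded face.

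All vertices of the outer boundary walk of $R$ lie in $\sigma_u$, so corner links connect all sides on this walk. The region $R$ contains a gap bounded by $s$. The walk surrounds $R$ and hence meets the line of that gap. By Lemma 1, the whole walk lies in $C$.

Thus $C$ contains the name of $R$. Since every side in $C$ borders $R$, the name is the first side in $C$. ∎

### Maintaining a slab

The *core* of a segment of $S_u$ is its part between the first and last lines it meets, prolonged infinitesimally at both ends. A segment that meets no line has no core. The cores are pairwise disjoint.

We store the cores in a linear-space structure for upward and downward ray shooting, with $O(\log n)$ query and update time. For constant $f$, one balanced search tree per line and one per strip suffice. For larger $f$ we use the structure of [15], which achieves these bounds for any set of non-crossing segments.

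The *local structure* of $u$ consists of:

- this ray-shooting structure;
- the graph $H_u$, stored as in Section 2, with its exits marked;
- search trees for the segments around each vertex and for the gap links along each side.

**Lemma 3.** The local structure uses $O(|S_u|+k)$ space. It supports insertion or deletion of a segment in $O(f\log n)$ amortized time.

*Proof.* **Size.** There are $O(|S_u|)$ corner links and $O(|S_u|)$ gaps on $\ell_0$. The ordered list of segments meeting $\ell_i$ is obtained from the list for $\ell_{i-1}$ by inserting and deleting segments with an endpoint between these lines. Each insertion or deletion creates at most two adjacent pairs. Hence only $O(|S_u|)$ gap links are retained.

**Planarity.** Draw each side as a slightly shortened curve running just beside its segment. Draw corner links as small arcs in their angles, and gap links along their gaps. Contracting each side's curve gives a plane drawing of $H_u$. Around a side, the links appear in this order: the corner link at one end, the gap links in their order along the segment, and the corner link at the other end. Any of these may be absent.

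**Updates.** Inserting or deleting a segment changes two nodes, $O(1)$ corner links, and $O(1)$ gaps on each line. A changed gap affects only its own link and the link for the same pair of sides on the next line. We find all affected links with $O(f)$ ray-shooting queries. The search trees give their positions in the cyclic orders.

We delete the obsolete links first and then insert the new ones. Every intermediate graph is a subgraph of the old or the new plane drawing, and the two drawings order their common links in the same way. So these are $O(f)$ legal plane-graph updates. ∎

## 4. Queries

We maintain a tree of slabs with the following properties. Section 5 constructs it.

1. The root slab is the whole box, and the height is $O(\log_f n)$.
2. Each internal node has $O(f)$ children, whose slabs are its strips.
3. A query point lies on no line, and its leaf slab contains no vertex.

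Every node stores its local structure.

Fix a query point $q$. For each node $u$ with $q\in\sigma_u$, let $R_u$ be the region containing $q$.

Let $v$ be the child of $u$ containing $q$. Let $L$ consist of the segments of $S_u$ that run across $\sigma_v$ from wall to wall, including the floor and ceiling. Let $e^-$ and $e^+$ be the members of $L$ immediately below and above $q$. Ray shooting from $q$ among the cores of $u$ finds them.

**Lemma 4 (clamping).** Suppose that $b\in S_v$ meets a wall $\ell$ of $v$ and that its underside borders $R_v$. Comparing heights on $\ell$, define

$$
s=\begin{cases}
\text{the top side of } e^- & \text{if } b \text{ is below } e^-,\\
\text{the underside of } b & \text{if } b \text{ is strictly between } e^- \text{ and } e^+,\\
\text{the underside of } e^+ & \text{if } b \text{ is at or above } e^+.
\end{cases}
$$

Then $s$ meets the line $\ell$ of $u$ and borders $R_u$.

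*Proof.* The cases are exhaustive, since $L\cap S_v$ contains only the floor and ceiling, and $b$ is not the floor. In each case $s$ meets $\ell$.

Let $K$ be the union of the segments of $S\cap S_v$, clipped to $\sigma_v$. Segments meet only at common endpoints. Hence, inside $\sigma_v$, the compact sets $e^-$, $e^+$ and $K\cup\{q\}$ are pairwise disjoint. Choose $\eta>0$ smaller than half the distance between any two of them.

View $e^-$ and $e^+$ as linear functions, and define a continuous map on $\sigma_v$ by

$$
\kappa(x,y)=\Bigl(x,\ \operatorname{median}\{e^-(x)+\eta,\ y,\ e^+(x)-\eta\}\Bigr).
$$

This map fixes $q$. Its image lies strictly between $e^-$ and $e^+$, so it avoids every segment of $L$. Any point that it moves lands within distance $\eta$ of $e^-$ or $e^+$, and therefore outside $K$. Since every segment of $S_u$ that meets $\sigma_v$ belongs to $S_v$ or $L$, we obtain

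$$
\kappa(\sigma_v\setminus K)\subseteq \sigma_u\setminus\textstyle\bigcup S_u .
$$

Choose a point $w$ on $\ell$, in the gap of $v$ directly below $b$ and within distance $\eta$ of $b$. There is a path from $q$ to $w$ in $R_v$. Its image under $\kappa$ shows that $\kappa(w)\in R_u$.

In the first case, $\kappa(w)$ is the point of $\ell$ at height $\eta$ above $e^-$. In the second case, $\kappa(w)=w$. In the third case, $\kappa(w)$ is the point of $\ell$ at depth $\eta$ below $e^+$. In every case it lies in a gap of $u$ bounded by $s$. ∎

**Query algorithm.** Let $v$ be the leaf containing $q$. Let $b$ be the ceiling and $\ell$ either wall of $v$. Repeat the following steps.

1. If $v$ is the root, return $\infty$.
2. Let $u$ be the parent of $v$. Find $e^-$ and $e^+$, and compute the side $s$ of Lemma 4.
3. If the component of $s$ in $H_u$ has no exit, return its first side.
4. Otherwise take any exit in that component. Let $b$ be its segment and $\ell$ a wall of $u$ that it meets. Set $v\leftarrow u$.

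The invariant is the hypothesis of Lemma 4: $b$ meets the wall $\ell$ of $v$, and its underside borders $R_v$. It holds initially because the leaf has only one region. Lemmas 4 and 1 preserve it.

An answer returned in step 3 is correct by Lemma 2. If the algorithm returns in step 1, then $q$ can reach a wall of the whole box while avoiding $S$. So $q$ lies in the unbounded face.

Each iteration takes $O(\log n)$ time. The query time is $O(\log n\log_f n)$.

## 5. Maintaining the slab tree

We adapt weight-balanced B-trees [3] to allow vertices of large degree.

Whenever the structure is built on $n$ segments, we schedule a complete rebuild after $\max(1,\lfloor n/2\rfloor)$ further updates. A rebuild inserts the segments one at a time. It therefore suffices to analyze a period that starts empty and has at most $N=O(n)$ endpoint insertions, with $N$ known in advance. Put $h=\lceil\log_f N\rceil$.

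### The tree

A *key* is the $x$-coordinate of an endpoint inserted during the period. Its *weight* is the number of endpoint insertions at that coordinate. Deletions change neither keys nor weights. The weight of a slab is the total weight of its keys, so $|S_u|\le\operatorname{weight}(\sigma_u)+2$.

We maintain sets $K_0\supseteq K_1\supseteq\dots\supseteq K_h=\emptyset$, where $K_0$ contains all keys. Level $i$ of the tree has an infinitesimally *thin* slab around each key of $K_i$, and *wide* slabs filling the rest of the box. The thin slab of a key is the same at all levels. Containment defines the tree, with the leaves at level $0$.

A wide leaf contains no vertex. If a query point lies in a thin leaf, then by the shear it is the point that created the key. Since query points avoid the obstacles, this point is no longer a vertex. So property 3 holds.

For a wide slab $\sigma$ at level $i\ge1$, define

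$$
\operatorname{load}(\sigma)=\operatorname{weight}(\sigma)+f^{i-1}\cdot\#\{\text{keys of }K_{i-1}\text{ in }\sigma\}.
$$

We maintain the invariant $\operatorname{load}(\sigma)\le 8f^i$. A wide node then has at most $16f+1$ children, and a thin internal node has one. This gives properties 1 and 2.

### Rebalancing

To register an endpoint, increment the weight of its key, adding the key to $K_0$ if necessary. Then process the levels from the bottom up. Each level will receive at most one new key.

At level $i$, only the slab containing the endpoint can be overloaded. Its load is at most $8f^i+1+f^{i-1}\le 9f^i$. Its children alternate between wide and thin, and each wide child contributes at most $8f^{i-1}\le f^i$ to its load.

If the slab is overloaded, choose a median child with respect to the contributions to its load. If that child is thin, add its key to $K_i$. Otherwise add the key of an adjacent thin child. The overloaded slab splits into one thin slab and two wide slabs. Each wide slab has load at most $4.5f^i+f^i<6f^i$.

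**Lemma 5.** At all times, $|K_i|\le N/f^i$.

*Proof.* This is clear for $i=0$. For $i\ge1$, consider the potential

$$
\sum_{\sigma}\max\{0,\operatorname{load}(\sigma)-6f^i\},
$$

summed over the wide slabs of level $i$. Its total increase is at most $N+f^{i-1}|K_{i-1}|$, which is at most $2N$ by induction. Each addition to $K_i$ decreases it by at least $2f^i$. ∎

In particular, the root has load at most $2N\le 8f^h$ and never splits.

### Proof of Theorem 1

When a key is added to $K_i$, we build the local structures of the three new nodes and rebuild that of their parent. These four nodes have weight $O(f^{i+1})$. By Lemma 3, inserting their segments one at a time costs $O(f^{i+2}\log n)$. By Lemma 5, the total rebuilding cost is $O(Nf^2\log n)$ per level.

To insert a segment, first register its endpoints. Then insert it into the at most two nodes per level that contain an endpoint. To delete it, remove it from those nodes. Apart from rebuilding, this costs $O(hf\log n)$.

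Each segment is stored at most twice per level, and there are $O(n)$ nodes. Altogether we obtain

$$
\text{query } O(\log n\log_f n),\qquad
\text{amortized update } O(f^2\log n\log_f n),\qquad
\text{space } O(n\log_f n).
$$

Taking $f=8$ proves (a). Taking $f=\max\{8,\lceil n^{\varepsilon/3}\rceil\}$, chosen at each complete rebuild, proves (b). ∎

## 6. Overlapping unit disks

Inserting or deleting one disk can change $\Theta(n)$ components of the free space. We reduce the problem to Theorem 1 and a constant number of local tests.

We use a standard consequence of Alexander duality. A finite union of closed disks and segments separates two points $p,q$ outside it if and only if it contains a closed curve $\gamma$ with

$$
\omega(\gamma):=\operatorname{wind}(\gamma,p)-\operatorname{wind}(\gamma,q)\ne0.
$$

A parity version of this criterion underlies [7]. Keeping one connection for each pair of grid cells, as we do next, is familiar from dynamic unit-disk connectivity [4].

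### 6.1 A sparse skeleton

Use a grid of side $1/10$. For a cell $A$ with center $c_A$, let $U_A$ be the union of the disks centered in $A$. We also write $A$ for the set of those disk centers.

Every $a\in A$ is within distance $0.08$ of $c_A$. Hence its disk contains the disk of radius $0.92$ about $c_A$, and lies in the disk of radius $1.08$ about $c_A$. In particular, a nonempty $U_A$ is star-shaped about $c_A$.

For $z\in U_A\cap U_B$, let $\pi_{AB}(z)$ be the two-segment path from $c_A$ through $z$ to $c_B$. It lies in $U_A\cup U_B$. For each pair of distinct cells with $U_A\cap U_B\ne\emptyset$, choose one *witness* $z_{AB}$ in the intersection. The *skeleton* $\Gamma$ is the union of the paths $\pi_{AB}(z_{AB})$.

**Lemma 6.** The union $U$ of all disks separates $p$ from $q$ if and only if $\Gamma$ does or some $U_A\cup U_B$ does.

*Proof.* All these sets lie in $U$, which proves one direction.

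Conversely, take a closed curve $\gamma$ in $U$ with $\omega(\gamma)\ne0$. Triangulate $U$ compatibly with the sets $U_A$. After a homotopy, $\gamma$ is a finite concatenation of arcs, each contained in one $U_A$. By star-shapedness, each arc is homotopic in $U_A$ to the two-segment path through $c_A$. So we may assume that $\gamma$ is a concatenation of paths $\pi_{AB}(z)$.

Replacing $z$ by $z_{AB}$ changes $\omega(\gamma)$ by the $\omega$-value of a closed curve in $U_A\cup U_B$. If no such union separates $p$ from $q$, all these changes are zero. We then obtain a closed curve in $\Gamma$ with nonzero $\omega$. ∎

### 6.2 Two cells

Let $A$ and $B$ be nonempty cells, and put $d=|c_A-c_B|$.

- If $d>2.2$, then $U_A$ and $U_B$ are disjoint and star-shaped. Their union separates nothing.
- If $d\le1.8$, the midpoint of $c_Ac_B$ lies in every disk of both cells. It serves as the witness. The union is star-shaped and separates nothing.

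Call a pair of cells *critical* if $1.8<d\le2.2$. For a critical pair, choose coordinates with $c_A=(0,d/2)$ and $c_B=(0,-d/2)$. Since $\sqrt{1.08^2-0.9^2}<0.6$, the set $U_A\cap U_B$ projects into $W=[-0.6,0.6]$ on the $x$-axis.

For $x\in W$, the lower arc of the disk at $a\in A$ and the upper arc of the disk at $b\in B$ are

$$
\varphi_a(x)=a_y-\sqrt{1-(x-a_x)^2},\qquad
\psi_b(x)=b_y+\sqrt{1-(x-b_x)^2}.
$$

Every disk of $A$ contains $(x,d/2)$. So the vertical section of $U_A$ at $x$ is an interval containing $d/2$, with lower end $\min_a\varphi_a(x)>-d/2$. The symmetric statement holds for $B$. The projection of $U_A\cap U_B$ is therefore

$$
X=\{x\in W:\ \min_a\varphi_a(x)\le\max_b\psi_b(x)\}.
$$

Call a point $r\notin U_A\cup U_B$ *enclosed* if $|r_y|<d/2$ and $X$ has points on both sides of $r_x$.

**Lemma 7.** The set $U_A\cup U_B$ separates $p$ from $q$ if and only if exactly one of them is enclosed, or both are enclosed and $X$ has a point between $p_x$ and $q_x$.

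*Proof.* As in Lemma 6, every closed curve in $U_A\cup U_B$ is homotopic to a concatenation of loops $\pi_{AB}(z)\pi_{AB}(z')^{-1}$.

The path from $c_A$ through $(z_x,d/2)$ to $z$ lies in $U_A$. The path from $z$ through $(z_x,-d/2)$ to $c_B$ lies in $U_B$. Both sets are star-shaped. Hence each of the loops is homotopic in $U_A\cup U_B$, up to orientation, to the boundary of a rectangle

$$
[x,x']\times[-d/2,d/2],\qquad x,x'\in X.
$$

Conversely, the boundary of every such rectangle lies in $U_A\cup U_B$. Thus $p$ and $q$ are separated exactly when one of these rectangles contains just one of them. This is the stated condition. ∎

**Lemma 8.** For a critical pair, the following operations can be supported in $O(\log^4 n)$ amortized time, with $O(\log n)$ space per point:

- insert or delete a point of $A$ or $B$;
- given a closed interval $I\subseteq W$, decide whether $X\cap I\ne\emptyset$, and if so return $a\in A$ and $b\in B$ whose disks intersect.

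*Proof.* Use the logarithmic method [6] to divide $A\cup B$ by insertion time into $O(\log n)$ blocks, merging the youngest blocks as in a binary counter. Rebuild everything when half of the inserted points have been deleted. Each insertion pays for $O(\log n)$ appearances of a point in a newly built block. While a block exists, it and all older blocks change only by deletions.

We describe the structure for pairs $(a,b)$ in which the block of $b$ is no younger than the block of $a$. A symmetric structure handles the other pairs.

**Envelopes under deletions.** The functions $\varphi_a$ are translates of one strictly convex function. The difference of any two is strictly monotone or a nonzero constant. Hence each contributes at most one interval, called its *piece*, to their lower envelope.

Under deletions, a piece can only grow until its own function is deleted. A deletion replaces one piece by new pieces and extends at most two neighbors. An envelope that starts with $m$ functions therefore undergoes $O(m)$ piece changes in total.

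For each block, build a balanced tree on its $A$-points, ordered by $x$-coordinate. Each tree node stores the envelope of its points in a search tree.

We build and repair these envelopes from the bottom up by probing [11]. To find the envelope over an interval, first find a lowest function at each end. If one of them is lowest at both ends, stop. Otherwise evaluate the envelope at their crossing point, and recurse on both sides if a strictly lower function is found there.

This finds $t$ pieces with $O(t+1)$ evaluations. Each evaluation takes $O(\log n)$ time using the children's envelopes. The total cost is thus $O(\log^2 n)$ per point of the block. The tree also evaluates the envelope of the points in any $x$-range in $O(\log^2 n)$ time.

Keep the same kind of trees for the upper envelopes of the functions $\psi_b$ and of the functions

$$
\hat\psi_b(x)=b_y+\sqrt{4-(x-b_x)^2}.
$$

**Testing one disk.** Given $a$ and a closed interval $J\subseteq W$, let $\mathrm{test}(a,J)$ ask whether $\varphi_a(x)\le\psi_b(x)$ for some $x\in J$ and some $b$ in the block of $a$ or an older block.

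The function $\varphi_a-\psi_b$ is convex and has its minimum at $(a_x+b_x)/2$. This minimum is nonpositive exactly when $|a-b|\le2$. Since $a_y>b_y$, that is equivalent to $a_y\le\hat\psi_b(a_x)$. So the test succeeds exactly when, for some eligible $b$,

- $\varphi_a\le\psi_b$ at an endpoint of $J$; or
- $(a_x+b_x)/2\in J$ and $a_y\le\hat\psi_b(a_x)$.

The second case restricts $b_x$ to an interval. Three envelope evaluations per block therefore decide the test and find such a $b$. This takes $O(\log^3 n)$ time.

**Interval queries.** In each block, consider the envelope of all its functions $\varphi_a$. Mark a piece whenever it is created or changed, and keep the marked pieces in a separate search tree. We maintain the invariant that $\mathrm{test}(a,J)$ is false for every unmarked piece $J$ of a function $\varphi_a$. Updates to $B$ preserve the invariant, because the set of eligible points only shrinks during the life of the block.

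To query $I$, process each block as follows. Test the at most two pieces that meet $I$ without being contained in it, restricted to $I$. Then test the marked pieces contained in $I$, unmarking each one whose test fails. Stop as soon as any test succeeds. By the invariant, the untested pieces cannot contain a solution.

A query performs $O(\log n)$ tests besides those that unmark a piece. The latter are charged to piece changes, of which there are $O(\log n)$ per update, amortized. This gives the bound $O(\log^4 n)$. ∎

### 6.3 Proof of Theorem 2

Store the nonempty cells in a search tree. Maintain the structure of Lemma 8 for every critical pair with at least one nonempty cell. Each disk takes part in $O(1)$ such structures.

After an update, recompute the witnesses for the $O(1)$ nearby pairs involving the updated cell. For a critical pair, query $I=W$. If this returns $a$ and $b$, use the witness $(a+b)/2$.

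Every skeleton segment has length at most $1.08$ and starts at a cell center. Each center has $O(1)$ such segments, so each segment meets $O(1)$ others. Cut the segments at all crossings and at all endpoints lying on them, and identify duplicate pieces. This gives $O(n)$ segments that meet only at common endpoints.

An update changes $O(1)$ of these segments, which we find by inspecting nearby cells. Store them in the structure of Theorem 1(a), performing deletions before insertions.

To answer a query, first test whether $p$ and $q$ lie in the same face of $\Gamma$. By Lemma 7, a critical pair $(A,B)$ can separate them only if one of them is enclosed, and hence within distance $3$ of $c_A$. There are $O(1)$ such pairs, and each needs $O(1)$ interval queries. Lemma 6 shows that these tests determine the answer. ∎

## 7. Limits of the approach

Hopcroft's problem asks whether any of $n$ points lies on any of $n$ lines. The best known running time is $O(n^{4/3})$ [9]. Either of two natural strengthenings of Theorem 1 would solve it in near-linear time.

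Represent each point by an infinitesimal segment centered at it and parallel to none of the lines. For each line in turn, insert the four edges of a long, infinitesimally thin rectangle around it, ask one query, and delete the edges.

- **Detecting islands.** Make the rectangle much wider than the tiny segments are long. No edges cross, and the face inside the rectangle has an island exactly when the line contains a point. So even deciding whether a face has an island is Hopcroft-hard. This explains why it matters that, like [16], we never assign islands to faces.
- **Allowing crossings.** Make the rectangle much thinner instead. Its two ends are then connected inside it exactly when the line contains no point. So path existence among arbitrary crossing segments is Hopcroft-hard.

It remains open whether disconnected subdivisions admit $O(\log n)$ time for both updates and queries, as connected ones do.
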